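\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\tr}{\operatorname{tr}}

\title{Approximations of many-body forces and singular couplings\\ by pair potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which $N$-particle Hamiltonians can be approximated by Schr\"odinger operators containing only a local two-body potential. In any dimension, every bounded finite-range interaction with three-, four- and higher-body terms and the necessary symmetries is a norm-resolvent limit of smooth pair potentials of the same range. One sequence serves all $N$ and both statistics, and no auxiliary particles are used. For spinless particles with a hard core the pressure converges as well. As an application, every vertex coupling on a star graph of $s^2$ edges, regarded as a contact interaction of particles with $s$ internal states, is obtained for all $N$ from pair potentials of shrinking range.
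\end{abstract}

\section{Introduction}

Self-adjointness allows many more Hamiltonians than one can derive directly from physical forces. A way to give them a meaning is to obtain them as limits of operators of a simpler kind. For vertex couplings in quantum graphs this programme has been carried a long way. Cheon and Shigehara \cite{CS98} obtained the $\delta'$ interaction from nonlinearly scaled $\delta$ interactions, and norm-resolvent convergence was proved in \cite{ENZ}. Exner and Turek \cite{ET} showed that on a star of $n>2$ edges this method reaches $2n$ of the $n^2$ parameters, and they proposed to go further by adding edges. With added edges and magnetic fields one gets all couplings \cite{CET}, also on thin manifolds \cite{EP}.

These results concern one particle. A vertex coupling is, however, also a contact interaction of two particles on a line, and in this role it defines many-body models \cite{CS99,AFK}. The realistic approximants are then Schr\"odinger operators with a \emph{pair potential}, and much less is known. Norm-resolvent convergence has been established for the $\delta$ interaction \cite{BCFT,GHL}. For the $\delta'$ gas, the arguments of \cite{CS99,GBE} pass from the two-body boundary condition to $N$ particles without estimating the operators near triple collisions. Behind this lies a general question: which many-body Hamiltonians are limits of Hamiltonians with pair forces only?

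A count of parameters suggests that they are rare. A pair potential is a function of one vector, while a general interaction contains a function of $k-1$ vectors for each $k$. It is known that particular three-body terms can be traded for changes of a nonlocal two-body interaction \cite{PG}, or engineered in cold gases \cite{BMZ,Pe}. For spin systems, two-body terms simulate arbitrary ones \cite{KKR,CMP}, but this uses auxiliary spins and couplings adjusted separately for each pair. Neither is available for identical particles moving in space.

The aim of this paper is to show that the count is misleading. Every bounded finite-range interaction with the necessary symmetries is a limit of pair potentials, for all particle numbers at once (Theorem~\ref{main}). For spinless hard-core particles the approximation survives the thermodynamic limit (Theorem~\ref{thermo}). Since three-body repulsion is then at our disposal, we can suppress triple collisions and realize \emph{every} vertex coupling in the $N$-body problem (Theorem~\ref{contact}). To the best of our knowledge none of these statements has been proved before.

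The mechanism is seen on the line. If $A\in C_0^\infty(\R)$ is real and even, the pair potential
\begin{equation}\label{example}
v_\eps(r)=2\eps^{-4}A(r)\cos(r/\eps^3)+\eps^{-2}A(r)^2
\end{equation}
has no effect on two particles as $\eps\to0$. Around a triangle, however, the three phases add up to zero, and the three-body potential $3A(x_1-x_2)A(x_2-x_3)A(x_3-x_1)$ remains. The idea of keeping a third-order term and cancelling the second-order one comes from the perturbative gadgets of \cite{KKR}. Effective potentials for rapid oscillations are studied in \cite{BG,DVW,Dr}. Our main task is to make the resonances produce a prescribed interaction and nothing else, although the same potential acts in all groups of arbitrarily many particles.

The paper is arranged as follows. Section~2 fixes the operators and the notion of convergence. In Section~3 we describe the approximable class and construct the approximating interactions. Their convergence is proved in Section~4, and the pressure is treated in Section~5. The last section deals with singular couplings.

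\section{Preliminaries}

\subsection{Many-body Hamiltonians}

We consider particles in $\R^\nu$ with internal space $\C^s$, where $\nu,s\ge1$, and write $\hat k=\{1,\dots,k\}$. Fix a range $R>0$. A \emph{$k$-body potential} is a bounded measurable function $W_k$ on $(\R^\nu)^k$, with values in the Hermitian matrices on $(\C^s)^{\otimes k}$, such that
\begin{itemize}
\item[(a)] $W_k$ is invariant under a common translation of its arguments,
\item[(b)] permuting the arguments has the same effect as permuting the tensor factors,
\item[(c)] if $s=1$, then $W_k(-x)=W_k(x)$,
\item[(d)] $W_k(x)=0$ if $\diam x:=\max_{i,j}|x_i-x_j|\ge R$.
\end{itemize}
An \emph{interaction} is a sequence $W=(W_k)_{k\ge2}$. It defines the operators
\[
H_N(W)=-\Delta+W^{(N)},\qquad W^{(N)}(x)=\sum_{S\subset\hat N,\ |S|\ge2}W_{|S|}(x_S),
\]
in $L^2(\R^{\nu N};(\C^s)^{\otimes N})$, where each term acts on the tensor factors in $S$. They commute with permutations, so resolvent convergence passes to the Bose and Fermi subspaces.

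The interaction has \emph{order at most $\ell$} if $W_k=0$ for $k>\ell$. For $\ell=2$ it is a \emph{pair potential}. It is \emph{smooth} if its order is finite, each $W_k$ is $C^\infty$, and (d) holds with some $R'<R$.

\subsection{Vertex couplings as contact interactions}\label{vertex}

Let $\nu=1$. Restriction to $\DD=\{x_1<\dots<x_N\}$, multiplied by $\sqrt{N!}$, identifies both the Bose and the Fermi subspace with $L^2(\DD;(\C^s)^{\otimes N})$. We use $x_1$ and $r_i=x_{i+1}-x_i$ as coordinates. Integrals over $\{r_i=\mathrm{const}\}$ are taken in the remaining coordinates.

For $N=2$ the relative motion takes place in $L^2(\R_+;\C^n)$ with $n=s^2$, that is, on a star graph of $n$ edges. Its self-adjoint couplings are
\begin{equation}\label{bc}
(U-1)\psi(0)+\mathrm i(U+1)\psi'(0)=0,\qquad U\in\mathrm U(n).
\end{equation}
Equivalently, $(1-P)\psi(0)=0$ and $P\psi'(0)=\Lambda\psi(0)$, where $P$ projects onto $\ker(U+1)^\perp$ and $\Lambda=P\Lambda P$ is Hermitian \cite[Sec.~1.4]{BK}. Let $P_i,\Lambda_i$ be these matrices acting on the factors $i,i+1$. The $N$-body contact Hamiltonian $H_N^U$ is defined by the closed semibounded form
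\[
q^U[\psi]=\int_\DD|\nabla\psi|^2+2\sum_{i=1}^{N-1}\int_{r_i=0}(\psi,\Lambda_i\psi)
\]
on those $\psi\in H^1(\DD)$ with $(1-P_i)\psi=0$ on $\{r_i=0\}$ for all $i$. This imposes \eqref{bc} on each face, with $\psi'=\frac12(\partial_{i+1}-\partial_i)\psi$. For $s=1$ one gets the Lieb--Liniger bosons and the Cheon--Shigehara fermions.

\subsection{Comparison of operators}

We write $W^m\Rightarrow W$ if for every $N$ there are bounded Lipschitz matrix functions $F_m$ on $\R^{\nu N}$ such that
\begin{equation}\label{conv}
\|F_m-1\|_\infty\to0,\qquad \|F_m^*H_N(W^m)F_m-H_N(W)\|_{H^1\to H^{-1}}\to0 .
\end{equation}
We say that $W^m\to W$ \emph{in the mean} if, for each $k$, $W_k^m\to W_k$ in $L^{\nu k}$ with respect to the variables $x_2-x_1,\dots,x_k-x_1$.

\begin{lemma}\label{basic}
(i) If $W^m\Rightarrow W$, then for each $N$ we have $H_N(W^m)\to H_N(W)$ in the norm-resolvent sense, and the infima of the spectra converge. This remains true if a fixed bounded Hermitian potential $Y$ is added and Dirichlet conditions are imposed on the boundary of any open subset of $\R^{\nu N}$.

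(ii) If $W^m\Rightarrow W$, and $W^{m,j}\Rightarrow W^m$ as $j\to\infty$, then $W^{m,j(m)}\Rightarrow W$ whenever $j(m)$ grows fast enough.

(iii) Convergence in the mean implies $W^m\Rightarrow W$.
\end{lemma}

\begin{proof}
(i) For large $m$, $F_m$ is an automorphism of $H_0^1$. For nonreal $z$ the maps $K_m=F_m^*(H_N(W^m)+Y-z)F_m$ from $H_0^1$ to $H^{-1}$ converge in norm to the invertible map $H_N(W)+Y-z$. The resolvent equals $F_mK_m^{-1}F_m^*$, so it converges in norm on $L^2$. The claim about infima follows by inserting $F_mu$ into the Rayleigh quotient.

(ii) For fixed $m$, $F_m$ is bounded on $H^1$. Use the multipliers $F_{m,j}F_m$, with $j$ so large that the additional errors in \eqref{conv} are below $1/m$ for $N\le m$.

(iii) Take $F_m=1$ and apply the H\"older and Sobolev inequalities in the relative variables of each set $S$.
\end{proof}

For a closed semibounded form that is not densely defined, we extend the resolvent by zero to the orthogonal complement of the form domain. By the resolvent identity, norm convergence of such resolvents is preserved when a fixed bounded potential is added.

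\begin{lemma}\label{var}
Let $q,q'$ be closed nonnegative forms with resolvents $\mathcal R,\mathcal R'$ at $-1$, and let $0<\eta\le1$. Suppose that for each $\psi$ in a core of $q$ with $q[\psi]+\|\psi\|^2\le1$ there is $\psi'$ with $\|\psi'-\psi\|\le\eta$ and $q'[\psi']\le q[\psi]+\eta$. Then $\mathcal R\le\mathcal R'+6\eta$.
\end{lemma}

\begin{proof}
For $\|f\|=1$, $(f,\mathcal Rf)$ is the supremum of $2\operatorname{Re}(f,\psi)-q[\psi]-\|\psi\|^2$ over such $\psi$. Insert $\psi'$ into the corresponding expression for $q'$.
\end{proof}

\section{Approximation of many-body forces}

\subsection{The approximable interactions}

Hamiltonians with pair potentials commute with translations and permutations. For $s=1$ they also commute with $x\mapsto-x$, because (b) forces a scalar pair potential to be even. Hence (a)--(c) are necessary for any limit. There is no other restriction.

\begin{theorem}\label{main}
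For every interaction $W$ there are smooth pair potentials $v_m$, with the same range $R$ and the same internal space, such that $v_m\Rightarrow W$. In particular, $H_N(v_m)\to H_N(W)$ in the norm-resolvent sense for every $N$.
\end{theorem}

The proof is completed in Section~4. For $\nu\ge2$ our pair potentials are anisotropic even if $W$ is rotationally invariant. The next proposition shows that this cannot be avoided. It uses a product trial function, as in \cite{BS}.

\begin{proposition}
Let $s=1$ and $\nu\ge2$. If $v_m$ are radial pair potentials and $H_N(v_m)\to H_N(W)$ in the norm-resolvent sense for $N=2,3$, then $W_3\le0$ almost everywhere.
\end{proposition}

\begin{proof}
The spectra are halflines because of the centre-of-mass motion. Hence the operators have a common lower bound $1-c$. Passing to zero total momentum, we see that $h_m=-2\Delta+v_m$ converges to $h=-2\Delta+W_2$ in the norm-resolvent sense, and so $W_2$ is radial.

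Let $u\in C_0^\infty(\R^{3\nu})$ be real and supported in the noncollinear triples. Let $g\in C_0^\infty(\R^\nu)$ be real, radial, and equal to one near all the differences $x_i-x_j$ that occur on the support of $u$. The radial functions $f_m=(h_m+c)^{-1}(h+c)g$ satisfy $f_m\to g$ and $h_mf_m\to hg$ in $L^2$.

Put $r_{ij}=|x_i-x_j|$ and $F=f_m(r_{12})f_m(r_{13})f_m(r_{23})$. The form of $H_3(v_m)$ at $Fu$ equals $\int F^2|\nabla u|^2+\int u^2FH_3(v_m)F$. Here $FH_3(v_m)F$ is the cyclic sum of
\[
(f_mh_mf_m)(r_{12})f_m^2(r_{13})f_m^2(r_{23})-\tfrac12\cos\theta_1\,(f_m^2-1)'(r_{12})\,(f_m^2-1)'(r_{13})\,f_m^2(r_{23}),
\]
and $\theta_1$ is the angle of the triangle at $x_1$. On the support of $u$ the map $x\mapsto(r_{12},r_{13},r_{23})$ is a submersion. The integrals therefore become integrals over three independent variables, with smooth weights compactly supported in $(0,\infty)^3$. Integration by parts in $r_{12}$ and $r_{13}$ shows that the second term contributes $o(1)$.

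Thus $Fu\to u$ in $L^2$, and the form values tend to $\int|\nabla u|^2+\sum_{i<j}\int W_2(r_{ij})u^2$. By resolvent convergence and the variational formula for the resolvent, this limit is at least $(u,H_3(W)u)$. Hence $\int W_3u^2\le0$ for all such $u$.
\end{proof}

\subsection{A concrete oscillating arrangement}

We shall lower the order of an interaction one step at a time. An \emph{oscillating $k$-body potential} is a finite sum
\[
V_k(x,y)=\sum_pA_p(x)\mathrm e^{\mathrm ip\cdot y},\qquad x,y,p\in(\R^\nu)^k,
\]
in which each frequency satisfies $\sum_jp_j=0$ and $p_j\ne0$ for \emph{all} $j$. The $A_p$ are smooth, translation invariant, and vanish for $\diam x\ge R'$ with some $R'<R$. We require $V_k$ to be Hermitian and to satisfy (b) and (c) jointly in $(x,y)$. Then $V_k(x,x/\eps^3)$ is a smooth $k$-body potential.

For $N$ particles put $V=\sum_{|S|=k}V_k(x_S,y_S)$. For a trigonometric polynomial $f$ in $y$, let $\langle f\rangle$ be its constant term. Let $G$ multiply $\mathrm e^{\mathrm ip\cdot y}$ by $|p|^{-2}$ for $p\ne0$ and annihilate constants, so that $-\Delta_yGf=f-\langle f\rangle$.

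We call a smooth $\ell$-body potential $w$ \emph{elementary} if there are an oscillating $(\ell-1)$-body potential and smooth $(\ell-1)$-body potentials $T_2,T_3$ such that
\begin{equation}\label{elem}
\langle VGV\rangle=T_2^{(N)},\qquad\langle(GV)V(GV)\rangle=w^{(N)}+T_3^{(N)}\qquad\text{for all }N.
\end{equation}
Rescaling $V$ shows that real multiples of elementary potentials are elementary.

\begin{proposition}\label{dense}
For $\ell\ge3$, every $\ell$-body potential is a limit in the mean of finite sums of elementary ones.
\end{proposition}

\begin{proof}
\emph{The construction.} The particles will be told apart by their relative positions. Call $z\in(\R^\nu)^\ell$ generic if $\diam z<R$ and the sums $z_i+z_j+z_k$ are different for different multisets $\{i,j,k\}$. The same is then true for sums of two terms. Generic configurations form an open set of full measure in $\{\diam z<R\}$. Fix one, and take $d>0$ so small that different sums are more than $10d$ apart and $\diam z+10d<R$.

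For $J\subset\hat\ell$, say that $(x_j)_{j\in J}$ \emph{fits} $z$ if $|x_i-x_j-z_i+z_j|<d$ for all $i,j\in J$. Let
\[
g(x)=\prod_{j=2}^\ell g_j(x_j-x_1),
\]
where $g_j$ is real, smooth and supported in the ball of radius $d/3$ about $z_j-z_1$. For $\kappa=1,2,3$ put $J_\kappa=\hat\ell\setminus\{\kappa\}$. Choose real smooth translation-invariant cutoffs $\rho_\kappa(x_{J_\kappa})$ which equal one on the support of $g$ and vanish unless $x_{J_\kappa}$ fits $z$. The functions
\[
f_1=\rho_1,\qquad f_2=\rho_2\prod_{j\ge3}g_j(x_j-x_1),\qquad f_3=\rho_3\,g_2(x_2-x_1)
\]
depend only on $x_{J_1},x_{J_2},x_{J_3}$, respectively, and $f_1f_2f_3=g$.

With $t=\ell-3$ and a unit vector $e\in\R^\nu$, put
\[
\begin{aligned}
p^1&=(0,\ 1,\ -t-1,\ 1,\dots,1)\,e,\\
p^2&=(-2t-1,\ 0,\ t+1,\ 1,\dots,1)\,e,\\
p^3&=(2t+1,\ -1,\ 0,\ -2,\dots,-2)\,e.
\end{aligned}
\]
The $\ell$ components of $p^\kappa$ sum to zero and are nonzero exactly on $J_\kappa$. Moreover, $\pm p^1\pm p^2\pm p^3=0$ if and only if the three signs agree.

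Given Hermitian matrices $B_\kappa$ acting on the factors in $J_\kappa$, define
\begin{equation}\label{V}
V(x,y)=\sum_{\kappa=1}^3\ \sum_{\iota:J_\kappa\to\hat N}\ \sum_\pm f_\kappa(x_\iota)\,(B_\kappa)_\iota\,\mathrm e^{\pm\mathrm ip^\kappa\cdot y_\iota}.
\end{equation}
Here $\iota$ runs over injections, and the subscript $\iota$ means that particle $\iota(j)$ takes the place of the index $j$. We call $j$ its \emph{label} in this term. If $s=1$ and $\ell\ge4$, we add the \emph{inverted} terms, with $f_\kappa(-x_\iota)$ in place of $f_\kappa(x_\iota)$, to ensure (c). For $\ell=3$ condition (c) is automatic.

\emph{Resonances.} Write the terms of $V$ as $A_\alpha(x)\mathrm e^{\mathrm ip_\alpha\cdot y}$. The frequency $p_\alpha$ is nonzero exactly on the set $S_\alpha$ of the $\ell-1$ particles involved. Hence $p_\alpha+p_\beta=0$ implies $S_\alpha=S_\beta$, which gives the first identity in \eqref{elem}. Next,
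\begin{equation}\label{triple}
\langle(GV)V(GV)\rangle=\sum_{p_\alpha+p_\beta+p_\gamma=0}\frac{A_\alpha A_\beta A_\gamma}{|p_\alpha|^2|p_\gamma|^2}.
\end{equation}
The triples with $S_\alpha=S_\beta=S_\gamma$ define $T_3$. Both $T_2$ and $T_3$ inherit Hermiticity, smoothness and (a)--(d) from $V$.

Consider any other triple which is nonzero at a point $x$. Since the frequencies cancel, each particle involved belongs to at least two of the three sets. If two sets were equal, the third would be contained in them and hence equal to them. So the sets are distinct. As $S_\gamma$ contains the symmetric difference of $S_\alpha$ and $S_\beta$, any two of the sets share at least $(\ell-1)/2$ particles.

\emph{The case $\ell\ge4$.} Now any two sets share at least two particles. Suppose two terms have the same orientation, meaning that both or neither are inverted. If two common particles have labels $j,j'$ in one term and $k,k'$ in the other, then $|z_j+z_{k'}-z_k-z_{j'}|<2d$. Since $j\ne j'$, genericity gives $j=k$ and $j'=k'$. So the labels agree.

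Two of the three terms, say $\alpha$ and $\beta$, have the same orientation. They define labels $j(i)$ on $S_\alpha\cup S_\beta\supset S_\gamma$. Suppose $\gamma$ had the opposite orientation, with labels $k(i)$. Then
\[
|z_{j(i)}+z_{k(i)}-z_{j(i')}-z_{k(i')}|<3d\qquad\text{for }i,i'\in S_\gamma .
\]
As $k$ is injective, this forces $k(i')=j(i)$ for all $i'\ne i$, which is impossible for $|S_\gamma|\ge3$. Thus all three terms have the same orientation and a common labelling.

Any two of the particles lie in a common set, so their labels differ. There are more than $\ell-1$ particles, hence exactly $\ell$. Consequently the three terms come from the restrictions to $J_1,J_2,J_3$ of a single injection $\iota:\hat\ell\to\hat N$, taken with equal signs. Conversely, every such triple occurs in \eqref{triple}.

Let $B$ be a tensor product of $\ell$ Hermitian $s\times s$ matrices. Let $B_1$ carry its factors $2,\dots,\ell$, let $B_2$ carry its first factor, and let $B_3=1$. These matrices commute, so \eqref{elem} holds with
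\begin{equation}\label{w}
w^{(N)}=c\sum_{\iota:\hat\ell\to\hat N}g(x_\iota)B_\iota,
\end{equation}
where $c>0$ depends only on $\ell$. For $s=1$, $g(x)$ is replaced here by $g(x)+g(-x)$.

\emph{The case $\ell=3$.} The three sets are the sides of a triangle. Going around it, each increment $x_i-x_{i'}$ lies within $d$ of $z_j-z_k$, where $j\ne k$ are the labels of $i,i'$ in the corresponding term. The increments sum to zero. By genericity each label is the tail of as many of the three arrows $j\to k$ as it is the head, so the arrows form a directed cycle on $\{1,2,3\}$.

There are two cyclic orders in which the arrows can occur around the triangle. In the first, the three labellings are restrictions of one injection $\iota$. In the second, they are such restrictions with the two labels interchanged on every side. In either case two choices of signs resonate, and $|p_\alpha|^2=2$. Thus each $\iota$ contributes
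\begin{equation}\label{tri}
\tfrac12g(x_\iota)\sum_\pi(B_{\pi1}B_{\pi2}B_{\pi3})_\iota+\tfrac12g(-x_\iota)\sum_\pi(\tilde B_{\pi1}\tilde B_{\pi2}\tilde B_{\pi3})_\iota .
\end{equation}
Here $\pi$ runs over the permutations of $\{1,2,3\}$, and $\tilde B_\kappa$ is $B_\kappa$ with its two factors interchanged. For $s=1$ and $B_\kappa=1$ we again get \eqref{w} with $g(x)+g(-x)$.

For $s\ge2$ we remove the second sum. Let $E$ be a rank-one orthogonal projection in $\C^s$ and $Q=1-E$. Let $Y,Z$ be Hermitian with $\tr EZ=0$. Then $Z'=Z-\frac12QZQ$ satisfies $QZ'+Z'Q=Z$. Choose
\[
B_1=1\otimes1\otimes Q,\qquad B_2=1\otimes1\otimes Z',\qquad B_3=E\otimes Y\otimes1 .
\]
In the second sum of \eqref{tri}, the middle tensor factor is $EQ$ or $QE$, so that sum vanishes. The first gives \eqref{w} with $B=E\otimes Y\otimes Z$. Exchanging the roles of the labels 2 and 3, we also get $B=E\otimes Z\otimes Y$.

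These matrices span all Hermitian matrices on $(\C^s)^{\otimes3}$. Indeed, let a real linear functional $\tau$ annihilate them. For fixed $Y$ write $\tau(X\otimes Y\otimes Z)=\tr(L(X)Z)$. Every $E$ is then an eigenvector of the linear map $L$. The eigenvalue is continuous in $E$ and takes finitely many values, so it is a constant $c(Y)$. Thus $\tau(X\otimes Y\otimes Z)=c(Y)\tr XZ$, and in the same way it equals $c'(Z)\tr XY$. Taking $X=Z\ne0$ with $\tr XY=0$ gives $c(Y)=0$, so $\tau=0$.

\emph{Density.} For fixed $z$, the functions $g$ span a dense subspace of $L^{\nu\ell}$ on a product of balls. Countably many such products cover the generic configurations modulo translations. Hence the functions $gB$ span a dense subspace of the Hermitian-valued $L^{\nu\ell}$ functions on $\{\diam x<R\}$. Averaging over permutations, and over inversion if $s=1$, is bounded in this space. It fixes every $\ell$-body potential and sends $gB$ to a multiple of the elementary potential \eqref{w}.
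\end{proof}

\section{Norm-resolvent convergence}

\begin{lemma}\label{gadget}
Let $W$ be a smooth interaction and let $w$ be an elementary $\ell$-body potential, with $V_{\ell-1},T_2,T_3$ as in \eqref{elem}. Then
\begin{equation}\label{Weps}
W^\eps:=W-w-T_3+\eps^{-4}V_{\ell-1}(x,x/\eps^3)+\eps^{-2}T_2\ \Rightarrow\ W\qquad\text{as }\eps\to0_+ .
\end{equation}
\end{lemma}

\begin{proof}
Fix $N$ and omit the superscript $(N)$. Put
\[
F=1+\eps^2\chi_2+\eps^4\chi_4+\eps^5\chi_5+\eps^6\chi_6,
\]
evaluated at $(x,y)=(x,x/\eps^3)$, where
\[
\chi_2=-GV,\quad\chi_4=-G(V\chi_2),\quad\chi_5=2G(\nabla_x\cdot\nabla_y\chi_2),\quad\chi_6=-G(V\chi_4+T_2\chi_2).
\]
These functions and all their derivatives in $(x,y)$ are bounded. The Laplacian acts on them as $\eps^{-6}\Delta_y+2\eps^{-3}\nabla_x\cdot\nabla_y+\Delta_x$. By \eqref{elem}, the nonpositive powers of $\eps$ in $(-\Delta+\eps^{-4}V+\eps^{-2}T_2)F$ have the coefficients
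\[
\begin{aligned}
\eps^{-4}:&\quad-\Delta_y\chi_2+V=0,\\
\eps^{-2}:&\quad-\Delta_y\chi_4+V\chi_2+T_2=0,\\
\eps^{-1}:&\quad-\Delta_y\chi_5-2\nabla_x\cdot\nabla_y\chi_2=0,\\
\eps^{0}:&\quad-\Delta_y\chi_6+V\chi_4+T_2\chi_2=\langle V\chi_4\rangle=\langle(GV)V(GV)\rangle=w+T_3 .
\end{aligned}
\]
Therefore $-\Delta F+W^\eps F=W+\OO(\eps)$ uniformly in $x$. With $\mathcal J=F^*\nabla F-(\nabla F^*)F$, the product rule gives
\[
F^*H_N(W^\eps)Fu=-\nabla\cdot(F^*F\nabla u)-\mathcal J\cdot\nabla u+F^*(-\Delta F+W^\eps F)u .
\]
We have $F=1+\OO(\eps^2)$ and $\nabla F=\eps^{-1}\nabla_y\chi_2+\OO(\eps)$. Since $\chi_2$ is Hermitian, the large terms in $\mathcal J$ cancel and $\mathcal J=\OO(\eps)$. Both norms in \eqref{conv} are thus $\OO(\eps)$.
\end{proof}

The example \eqref{example} is the case $V_2=2A(x_1-x_2)\cos(y_1-y_2)$, for which $T_2=A^2$ and $T_3=0$.

\begin{proof}[Proof of Theorem~\ref{main}]
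Let $\mathcal P$ be the set of interactions that are $\Rightarrow$-limits of smooth pair potentials. It is closed under $\Rightarrow$ by Lemma~\ref{basic}(ii). We show by induction that it contains all smooth interactions of order at most $\ell$. The case $\ell=2$ is trivial.

Let $\ell\ge3$, and let $W$ be the sum of a smooth interaction of order at most $\ell-1$ and of $j$ elementary $\ell$-body potentials. If $w$ is one of the latter, then \eqref{Weps} is an interaction of the same form with $j-1$ elementary terms. Induction on $j$ gives $W\in\mathcal P$. Proposition~\ref{dense} and Lemma~\ref{basic}(iii) now complete the induction on $\ell$.

Finally, every interaction is a limit in the mean of smooth ones, by truncation, mollification and symmetrization.
\end{proof}

Here is one consequence. For spinless bosons, the ground-state energies $E_N$ of a finite-range interaction satisfy $E_1=0$ and $E_{N+M}\le E_N+E_M$. Up to arbitrarily small errors, restricting to pair forces imposes no further relation on finitely many of them.

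\begin{corollary}
Let $s=1$, and let $(e_N)$ be a real subadditive sequence with $e_1=0$. For any $K$ and $\eta>0$ there is an even $v\in C_0^\infty(\R^\nu)$ with $|E_N(v)-e_N|<\eta$ for all $N\le K$.
\end{corollary}

\begin{proof}
Recall that $E_N$ is also the infimum of the spectrum without a symmetry restriction. Subtracting a small multiple of $N-1$, we may assume that $(e_N)$ is strictly subadditive.

Suppose $W_2,\dots,W_{N-1}$ give $E_k=e_k$ for $k<N$, and take $W_N=t\mathbf 1_{\{\diam x<L\}}$. A configuration of diameter at least $L/2$ splits into two clusters at a distance greater than $L/2N$. For large $L$ and $t$, IMS localization on the scale $L$ therefore gives
\[
E_N\ge\min_{0<k<N}(e_k+e_{N-k})-CL^{-2}>e_N .
\]
Moreover, $E_N$ is continuous in $t$ and tends to $-\infty$ as $t\to-\infty$. So some $t$ gives $E_N=e_N$. Having reached $N=K$, apply Theorem~\ref{main} and Lemma~\ref{basic}(i).
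\end{proof}

\section{Convergence of the pressure}

The estimates above are not uniform in $N$. To make them so, let $s=1$ and give the particles a hard core of diameter $a>0$. Put
\[
\Omega(L,a)=\{x\in(-L,L)^{\nu N}:\ |x_i-x_j|>a\text{ for }i\ne j\}.
\]
Let $\lambda_j(W;N,L)$ be the Dirichlet eigenvalues of $H_N(W)$ on this set, for bosons or for fermions. The pressure, multiplied by the inverse temperature $\beta$, is
\[
\Pi(W;\beta,\mu)=\limsup_{L\to\infty}\,(2L)^{-\nu}\log\sum_{N\ge0}\sum_j\mathrm e^{-\beta(\lambda_j(W;N,L)-\mu N)} .
\]
Each particle has a bounded number of others within any fixed distance. Hence only finitely many $W_k$ matter, $|W^{(N)}|\le CN$, and $N\le CL^\nu$ for $L\ge1$. Comparison with the ideal gas at a negative chemical potential shows that $\Pi$ is finite. It is convex in $(\beta,\beta\mu)$, and therefore continuous.

\begin{theorem}\label{thermo}
Let $s=1$ and $a>0$. The pair potentials of Theorem~\ref{main} can be chosen so that, for both statistics, $\Pi(v_m;\beta,\mu)\to\Pi(W;\beta,\mu)$ locally uniformly in $\beta>0$ and $\mu\in\R$.
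\end{theorem}

\begin{proof}
By a diagonal argument it suffices to treat the two kinds of limit used in the proof of Theorem~\ref{main}. Let $W'$ be an approximant of $W$ in either of them. We show that
\begin{equation}\label{ev}
\lambda_j(W';N,(1+\eta)L)\le(1+\eta)\lambda_j(W;N,L)+C\eta N,\qquad L\ge1,
\end{equation}
and that the same holds with $W$ and $W'$ exchanged. Here $\eta\to0$ along the approximation, and no constant depends on $\eta,j,N,L$. Inequality \eqref{ev} gives
\[
(1+\eta)^\nu\,\Pi(W';\beta,\mu)\ge\Pi\Big(W;(1+\eta)\beta,\frac{\mu-C\eta}{1+\eta}\Big).
\]
Together with its counterpart and the continuity of $\Pi(W;\cdot,\cdot)$, this proves the convergence.

\emph{Convergence in the mean.} For each set $S$ apply the Sobolev inequality with a cutoff to $\diam x_S<2R$. Each particle belongs to a bounded number of such sets. Hence
\[
|(u,(W'-W)^{(N)}u)|\le o(1)\,(\|\nabla u\|^2+N\|u\|^2),\qquad u\in H_0^1(\Omega(L,a)),
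\]
and the min-max principle gives both inequalities.

\emph{The limit \eqref{Weps}.} We realize the multiplier as the square root of a Jacobian, in the spirit of \cite{Mo}; a one-dimensional normal form involving a change of variable appears in \cite{DR}. Put
\[
\phi_2=-GV,\quad\phi_4=G|\nabla_y\phi_2|^2,\quad\phi_5=2G(\nabla_x\cdot\nabla_y\phi_2),\quad\phi_6=2G(\nabla_y\phi_2\cdot\nabla_y\phi_4).
\]
Let $k$ run over $\{2,4,5,6\}$. We look for
\[
X(x)=\eps^3\sum_k\eps^k\xi_k(x,x/\eps^3),\qquad\Theta(x)=x+X(x),\qquad\Phi=\tfrac12\log\det(1+DX).
\]
Expanding $\frac12\tr\log(1+DX)$ through order $\eps^6$ gives $\sum_k\eps^k\Phi_k$, with $\Phi_k=\frac12\nabla_y\cdot\xi_k+\sigma_k$. Here $\sigma_k$ involves only the $\xi_j$ with $j<k$. We define successively $\xi_k=-2\nabla_yG(\phi_k-\sigma_k)$. Then $\Phi_k-\phi_k$ is independent of $y$, and $\Theta$ commutes with permutations.

Each of $\phi_k,\sigma_k,\xi_k$ is a sum, over clusters of bounded size and diameter, of fixed smooth functions of the cluster variables. A term of $\xi_k$ moves only the particles of its cluster. Indeed, $G$ acts term by term, and all the products above contract particle indices, so they join only overlapping clusters.

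On $\Omega(\infty,a/2)$ each particle belongs to a bounded number of these clusters. There, uniformly in $N$, each particle is displaced by $\OO(\eps^5)$. The matrix $DX$ has boundedly many nonzero entries in each row and column, and $\|DX\|\le C\eps^2$. For each coordinate $j$, the matrices $\partial_jDX$ and $\partial_j^2DX$ have boundedly many nonzero entries, so their trace norms are $\OO(\eps^{-1})$ and $\OO(\eps^{-4})$.

The remainder $\varrho=\Phi-\sum_k\eps^k\Phi_k$ consists of finitely many cluster sums of order $\eps^7$ or higher, and of the series $\frac12\sum_{i\ge4}(-1)^{i+1}i^{-1}\tr(DX)^i$. The preceding bounds give $|\partial_j\varrho|\le C\eps^4$ and $|\partial_j^2\varrho|\le C\eps$. Consequently
\[
\begin{aligned}
\Delta\Phi+|\nabla\Phi|^2={}&\eps^{-4}\Delta_y\phi_2+\eps^{-2}(\Delta_y\phi_4+|\nabla_y\phi_2|^2)+\eps^{-1}(\Delta_y\phi_5+2\nabla_x\cdot\nabla_y\phi_2)\\
&+\Delta_y\phi_6+2\nabla_y\phi_2\cdot\nabla_y\phi_4+\OO(\eps N)\\
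={}&\eps^{-4}V+\eps^{-2}T_2-(w+T_3)+\OO(\eps N).
\end{aligned}
\]
In the last step we used \eqref{elem} and $2\langle\nabla_y\phi_2\cdot\nabla_y\phi_4\rangle=2\langle\phi_2|\nabla_y\phi_2|^2\rangle=-\langle\phi_2^2V\rangle$.

For small $\eps$, independently of $N$, the map $\Theta$ is injective on $\Omega(L,a)$. Indeed, two points with the same image differ by $\OO(\eps^5)$ in each particle, so the segment joining them lies where $\|DX\|<1$. The contraction $x\mapsto x'-X(x)$ on a product of balls of radius $C\eps^5$ about $x'$ gives the first of the inclusions
\[
\Omega(L-\eps,a+\eps)\subset\Theta(\Omega(L,a))\subset\Omega(L+\eps,a-\eps),
\]
and the second is immediate.

The map $u\mapsto\psi=\mathrm e^\Phi\,u\circ\Theta$ is unitary from $L^2(\Theta(\Omega(L,a)))$ to $L^2(\Omega(L,a))$. It preserves $H_0^1$ and the statistics. Integration by parts yields
\[
\begin{aligned}
(\psi,H_N(W^\eps)\psi)&=\int\mathrm e^{2\Phi}\Big(|\nabla(u\circ\Theta)|^2+(W^{(N)}+\OO(\eps N))\,|u\circ\Theta|^2\Big)\\
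&=(1+\OO(\eps^2))\|\nabla u\|^2+(u,W^{(N)}u)+\OO(\eps N)\|u\|^2,
\end{aligned}
\]
where the second line uses the smoothness of $W$. Finally, a dilation by $a/(a\pm\eps)$ restores the core diameter. It changes the kinetic energy and the box size by factors $1+\OO(\eps)$, and $W^{(N)}$ by $\OO(\eps N)$. Domain monotonicity and the min-max principle give \eqref{ev} and its counterpart with $\eta=\OO(\eps)$.
\end{proof}

\section{Approximation of singular couplings}

We return to the operators $H_N^U$ of Section~\ref{vertex}.

\begin{theorem}\label{contact}
Let $\nu=1$, $s\ge1$ and $U\in\mathrm U(s^2)$. There are smooth pair potentials $v_m$, with ranges tending to zero, such that for every $N$ both the Bose and the Fermi part of $H_N(v_m)$ converge to $H_N^U$ in the norm-resolvent sense.
\end{theorem}

\subsection{The approximating arrangement}

For small $b>0$ we use
\begin{itemize}
\item a hard core of diameter $b$,
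\item a matrix $\delta$ interaction of strength $-2P/b$ at the distance $2b$, scaled as in \cite{CS98},
\item a three-body core which keeps the diameter of every triple above $5b$.
\end{itemize}
The three-body core will be removed at the end by Theorem~\ref{main}. Fix $N$. The corresponding form is
\[
q_b[\psi]=\int_{\Omega_b}|\nabla\psi|^2-\frac2b\sum_i\int_{r_i=2b}|P_i\psi|^2,\qquad\psi\in H_0^1(\Omega_b),
\]
where $\Omega_b=\{x\in\DD:\ r_i>b\text{ and }r_i+r_{i+1}>5b\text{ for all }i\}$.

On the set where all $r_i>b$, put $F=\prod_i\min\{1,(r_i-b)/b\}$. In $\Omega_b$, $r_i\le2b$ implies $r_{i\pm1}>3b$. Also $|\nabla r_i|^2=2$, and $\nabla r_i\perp\nabla r_j$ for $|i-j|>1$. So $\Delta F$ has no cross terms there, and $-\Delta F=\frac2b\sum_i\delta(r_i-2b)F$. For $\psi=Fu$, integration by parts gives
\begin{equation}\label{gsr}
q_b[Fu]=\int_{\Omega_b}F^2|\nabla u|^2+\frac2b\sum_i\int_{r_i=2b}F^2|(1-P_i)u|^2\ \ge0 .
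\end{equation}

The projections $P_i$ and $P_{i+1}$ need not commute. The following cutoff deals with this.

\begin{lemma}\label{cut}
For $0<\eta<1/4$ there are $d>0$ and a bounded Lipschitz matrix function $M$ on $\DD$ with the following properties. We have $M=0$ where some $r_i+r_{i+1}\le d$, and $(1-P_i)M=0$ where $r_i\le d$. For $u\in H^1(\DD)$,
\[
\|Mu-u\|\le C\eta^{1/2}\|u\|_{H^1},\qquad
\|\nabla(Mu)\|\le\|\nabla u\|+C\eta\|u\|_{H^1}+C_\eta\sum_i\|(1-P_i)u\|_{L^2(r_i=0)},
\]
with $C$ independent of $\eta$.
\end{lemma}

\begin{proof}
Neither $1/(r|\log r|)$ nor $1/r$ is integrable at zero. So we can choose $0<d<d_1<\eta/2$ and Lipschitz functions $\vartheta,\zeta:[0,\infty)\to[0,1]$ with
\[
\begin{aligned}
&\vartheta=0\text{ on }[0,2d_1],&&\vartheta=1\text{ on }[\eta,\infty),&&|\vartheta'(r)|\le\eta/(r|\log r|),\\
&\zeta=0\text{ on }[0,d],&&\zeta=1\text{ on }[d_1,\infty),&&|\zeta'(r)|\le\eta/r .
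\end{aligned}
\]
Put
\[
M=\prod_i\vartheta(r_i+r_{i+1})\,\prod_i\big(P_i+\zeta(r_i)(1-P_i)\big).
\]
Where the scalar factor is nonzero, the matrix factors different from $1$ act on disjoint pairs and commute. This gives the stated vanishing properties. Moreover $\|M\|\le1$, and $M=1$ where all $r_i\ge\eta$. The trace inequality then gives the first estimate.

The derivatives of $\vartheta$ contribute at most $C\eta\|u\|_{H^1}$ to $\|\nabla(Mu)\|$. This follows from the logarithmic Hardy inequality
\[
\int_{|\xi|<1/2}\frac{|f(\xi)|^2}{|\xi|^2\log^2|\xi|}\,\mathrm d\xi\le C\|f\|^2_{H^1(\R^2)},
\]
applied after even reflection in $\xi=(r_i,r_{i+1})$. The remaining terms are bounded by $C\|\zeta'(r_i)(1-P_i)u\|$. To estimate these, subtract the trace of $u$ at $r_i=0$ and use the one-dimensional Hardy inequality.
\end{proof}

\subsection{Proof of Theorem \ref{contact}}

Let $q^P$ be the form $q^U$ with $\Lambda$ replaced by zero. Translation by $\tau\omega$, where $\omega=(1,2,\dots,N)$, increases every $r_i$ by $\tau$. For $u\in H^1(\DD)$ extended by zero and $0<\tau<1$, the trace inequality gives
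\begin{equation}\label{shift}
\int_{\min r_i<\tau}|u|^2+\|u(\cdot-\tau\omega)-u\|^2\le C\tau\|u\|^2_{H^1(\DD)} .
\end{equation}

\emph{Step 1: $q_b\to q^P$ in the norm-resolvent sense as $b\to0$.} We apply Lemma~\ref{var} in both directions. Fix $\eta$ and take $M,d$ from Lemma~\ref{cut}.

Let $q^P[u]+\|u\|^2\le1$ and $3b<d$. Then $\psi=F\cdot(Mu)(\cdot-b\omega)$ belongs to $H_0^1(\Omega_b)$, and the surface terms in \eqref{gsr} vanish for it. By Lemma~\ref{cut} and \eqref{shift},
\[
q_b[\psi]\le q^P[u]+C\eta,\qquad\|\psi-u\|\le C(\eta^{1/2}+b^{1/2}).
\]

Conversely, let $\psi=Fu\in C_0^\infty(\Omega_b)$ satisfy $q_b[\psi]+\|\psi\|^2\le1$. Since $F$ is nondecreasing along $\omega$,
\[
|\psi(x)|^2\le C\int_0^1\big(F^2|u|^2+F^2|\nabla u|^2\big)(x+\tau\omega)\,\mathrm d\tau .
\]
Integrating over the hyperplanes $r_i=\mathrm{const}$ gives $\int_{\min r_i<2b}|\psi|^2\le Cb$. Let $\tilde u$ be the restriction of $\psi(\cdot+2b\omega)$ to $\DD$. By \eqref{gsr} and \eqref{shift},
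\[
\|\nabla\tilde u\|^2\le q_b[\psi],\qquad\sum_i\|(1-P_i)\tilde u\|^2_{L^2(r_i=0)}\le b,\qquad\|\tilde u-\psi\|^2\le Cb .
\]
The function $M\tilde u$ lies in the domain of $q^P$, and
\[
q^P[M\tilde u]\le q_b[\psi]+C\eta+C_\eta b^{1/2},\qquad\|M\tilde u-\psi\|\le C(\eta^{1/2}+b^{1/2}).
\]
Letting $b\to0$ and then $\eta\to0$ completes this step.

\emph{Step 2: the matrix $\Lambda$.} Any bounded, compactly supported Hermitian matrix function of $r>0$ extends to a pair potential by condition (b). On $\DD$ consider
\[
Y_h=\frac2h\sum_{i<j}\mathbf 1_{(0,h)}(x_j-x_i)\,\Lambda_{ij},
\]
where $\Lambda_{ij}$ acts on the factors $i,j$. As forms, the terms with $j=i+1$ differ from the surface terms of $q^U$ by at most $Ch^{1/2}\|\psi\|^2_{H^1}$. The other terms are supported where $r_i,r_{i+1}<h$. They are at most $Ch^{1/2}\|\psi\|^2_{H^1}$ by the embedding $H^1\subset L^8$ in these two variables. Hence $q^P+Y_h\to q^U$ in the norm-resolvent sense as $h\to0$. For fixed $h$, Step~1 gives $q_b+Y_h\to q^P+Y_h$ as $b\to0$.

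\emph{Step 3: bounded potentials.} Fix $h$ and $b$. Replace $\delta(r-2b)$ by $\gamma^{-1}\mathbf 1_{(2b,2b+\gamma)}(r)$ with $0<\gamma<b$. This changes the form by at most $C_b\gamma^{1/2}\|\psi\|^2_{H^1}$, so the resolvents converge in norm as $\gamma\to0$. We may let this potential act between all pairs, since in $\Omega_b$ particles that are not neighbours are more than $5b$ apart.

Next replace the two cores by
\[
t\sum_{i<j}\mathbf 1_{\{|x_i-x_j|<b\}}+t\sum_{i<j<k}\mathbf 1_{\{\diam(x_i,x_j,x_k)<5b\}} .
\]
This potential vanishes on $\Omega_b$ and is at least $t$ almost everywhere on $\DD\setminus\Omega_b$. We claim that, for either statistics, $-\Delta$ plus this potential converges in the norm-resolvent sense to the Dirichlet Laplacian on $\Omega_b$ as $t\to\infty$.

The form domain lies between $H_0^1(\Omega_b)$ and $H^1(\DD)$, so one direction of Lemma~\ref{var} is immediate. For the other, put $\tau=t^{-1/4}$ with $t$ large. Take a cutoff $0\le\theta\le1$ equal to one on $\Omega_b$ and to zero outside $\Omega_b-\tau\omega$, with $|\nabla\theta|\le C/\tau$. If $\psi$ has form norm at most one, then $\|\psi\|_{L^2(\DD\setminus\Omega_b)}\le\tau^2$. Hence $\psi'=(\theta\psi)(\cdot-\tau\omega)\in H_0^1(\Omega_b)$ satisfies $\|\psi'-\psi\|\le C\tau$ and $\|\nabla\psi'\|\le\|\nabla\psi\|+C\tau$. This proves the claim, and the convergence persists when the other, bounded, potentials are added.

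\emph{Step 4: removal of the three-body term.} Given $m$, choose in turn $h<1/m$, $b<1/m$, $\gamma$ and $t$. By Steps 1--3 this can be done so that, for all $N\le m$ and both statistics, the resolvent at $\mathrm i$ is within $1/m$ of that of $H_N^U$. The resulting interaction has order at most three and satisfies (a)--(d) with $R=6/m$. By Theorem~\ref{main} we can replace it by a smooth pair potential $v_m$ of the same range, changing these finitely many resolvents by less than $1/m$. \qed

\medskip
The approximations in this paper are iterated limits, and the potentials are large and rapidly oscillating. We have not estimated how large they must be for a given accuracy. The exact closure of the radial pair potentials for $\nu\ge2$ also remains to be determined.

\end{document}
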